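\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{tab}[thm]{Table}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Double polylogarithms at roots of unity\\ of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N=p^n$, where $p\ge5$ is a prime. We determine, in every weight, all linear relations among motivic double polylogarithms at $N$-th roots of unity, modulo products and classical polylogarithms. In weight two we deduce that the motivic fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ misses exactly $\varphi(N)\bigl((p-5)p^{n-1}+6\bigr)/24$ dimensions of mixed Tate periods. For $n=2$ this proves the conjectured value $p(p-1)(p-2)(p-3)/24$.
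\end{abstract}

\section{Motivation and overview}

The multiple zeta values of level $N$ are the iterated integrals from $0$ to $1$ on $\mathbb{G}_m\setminus\mu_N$. Deligne and Goncharov \cite{DG} showed that they are periods of mixed Tate motives over $\Z[\mu_N,1/N]$, and so bounded the dimension of their span in each weight. For the motivic versions of these numbers the dimensions are known at the levels $1$ (Brown \cite{Br}), $2,3,4,8$ (Deligne \cite{De}) and $2^n,3^n$ (Hirose \cite{H1}).

For the other prime powers the bound of \cite{DG} is too large already in weight two. The defect has an elementary description. Put $\zeta=e^{2\pi i/N}$ and let $C_1\subset\Q(\zeta)^*\otimes\Q$ be spanned by the cyclotomic numbers $c_a=1-\zeta^a$, with $a\ne0$ in $\Z/N\Z$. The defect is the dimension $\kappa(N)$ of the quotient of $\bigwedge^2C_1$ by the elements
\begin{equation}\label{three}
c_a\wedge c_b+c_b\wedge c_d+c_d\wedge c_a\qquad(a+b+d=0;\ a,b,d\neq0).
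\end{equation}
When $N$ is prime, Goncharov identified these elements with boundaries of triangles on the modular curve $X_1(N)$. His computation gives:

\medskip\noindent
\textbf{Theorem} \cite{G1}. \textit{For every prime $p\ge5$ we have $\kappa(p)=(p^2-1)/24$.}
\medskip

At level $p^n$ with $n\ge2$ the $c_a$ satisfy distribution relations. These could create dependencies among the elements \eqref{three} which the triangulation does not detect. The computations of Zhao \cite{Zh} and Hirose \cite{H2} led to the conjecture
$$\kappa(p^2)=\frac{p(p-1)(p-2)(p-3)}{24}\qquad(p\ge5).$$
Counting the elements \eqref{three} gives the inequality $\ge$, and it shows that $\kappa(p^n)>0$ (cf.\ \cite{H2}). To our knowledge, equality had only been checked by machine for individual primes. We prove the conjecture, together with its extension to all exponents:

\medskip\noindent
\textbf{Theorem \ref{wt2}.} \textit{For every prime $p\ge5$ and every $n\ge1$,}
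$$\kappa(p^n)=\frac{p^{n-1}(p-1)\bigl((p-5)p^{n-1}+6\bigr)}{24}.$$
\medskip

This is the first case of a result valid in all weights. It concerns the motivic versions of the double polylogarithms
$$\Li_{r,s}(\zeta^a,\zeta^b)=\sum_{0<i<j}\frac{\zeta^{ai+bj}}{i^rj^s}.$$

\medskip\noindent
\textbf{Main Theorem \ref{main}.} \textit{Let $N=p^n$ with $p\ge5$, and let $k\ge2$. Modulo products and classical polylogarithms, every linear relation among the motivic double polylogarithms of level $N$ and weight $k$ follows from the dihedral and distribution relations. The dimension of their span in this quotient is}
$$\frac{(k-1)(p^2-1)p^{2n-2}}{12}-\begin{cases}\frac12(p-1)p^{n-1}&\textit{if $k$ is even,}\\0&\textit{if $k$ is odd.}\end{cases}$$
\medskip

The counterpart at level one is the dimension $\lfloor(k-2)/6\rfloor$ for double zeta values of even weight $k$ (see \cite{G1}).

We follow \cite{G1} in detecting relations through the cobracket and its dihedral symmetry. Reduction modulo $p$, combined with a unipotence argument, was used for $p=2,3$ in \cite{De} and \cite{H1}. Here we turn a relation into a continuous function on $\Z_p^2$, reduce it modulo $p$, and diagonalize the action of the scalars. The distribution relations then lower the degree of the function by at least two. Two reflections combine to give a difference operator, which lowers it by exactly one, and this forces the function to vanish.

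Our equalities are motivic. For the complex numbers themselves they give upper bounds only. We do not determine $\kappa(N)$ when $N$ has several prime factors. The last section contains numerical values and shows that our independence statement can fail at such levels.

\section{Iterated integrals and classical polylogarithms}

From now on $N=p^n$ with $p\ge5$, and $\varphi=(p-1)p^{n-1}$. Let $\A=\bigoplus\A_k$ be the graded Hopf algebra of mixed Tate motives over $\Q(\zeta)$. Let $\LL=\A_{>0}/\A_{>0}^2$ be its Lie coalgebra, with cobracket $\delta:\LL\to\bigwedge^2\LL$. We have $\LL_1=\A_1=\Q(\zeta)^*\otimes\Q$.

For $a_0,\dots,a_{k+1}\in\{0\}\cup\mu_N$ there is a regularized motivic iterated integral $I(a_0;a_1,\dots,a_k;a_{k+1})\in\A_k$. We use the same symbol for its class in $\LL_k$, and we write $0^j$ for a string of $j$ zeros.

\begin{prop}\label{iter}
These integrals satisfy the shuffle product formula. They are unchanged when all the $a_i$ are multiplied by an element of $\mu_N$. For a word $w$ of length $k\ge1$ with reversal $\tilde w$, the following hold in $\LL$:

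\noindent(1) $I(0;w;0)=0$ and $I(a;0^k;b)=0$;

\noindent(2) $I(a;w;b)=(-1)^kI(b;\tilde w;a)$;

\noindent(3) $I(a;w;b)=I(a;w;0)+I(0;w;b)$;

\noindent(4) the cobracket of $I(a_0;a_1,\dots,a_k;a_{k+1})$ is
$$\sum I(a_0;a_1,\dots,a_i,a_j,\dots,a_k;a_{k+1})\wedge I(a_i;a_{i+1},\dots,a_{j-1};a_j),$$
summed over $0\le i<j\le k+1$ such that both words are nonempty.
\end{prop}
\begin{proof}
See \cite{G2}. We use that the logarithm of a root of unity is zero in $\A_1$.
\end{proof}

For $a\in\Z/N\Z$ and $r\ge1$ put $\Li_r(\zeta^a)=-I(0;\zeta^{-a},0^{r-1};1)$. Thus $\Li_1(1)=0$, and $\Li_1(\zeta^a)=-c_a$ for $a\ne0$. Let $C_r\subset\LL_r$ be the span of the $\Li_r(\zeta^a)$, and let $C=\bigoplus C_r$.

\begin{thm}\label{depthone}
(1) We have $\Li_r(\zeta^{-a})=(-1)^{r-1}\Li_r(\zeta^a)$.

\noindent(2) If $p\mid a$ and $(r,a)\ne(1,0)$, then $\Li_r(\zeta^a)=p^{r-1}\sum_{pb=a}\Li_r(\zeta^b)$.

\noindent(3) As $a$ runs through representatives of $(\Z/N\Z)^*/\{\pm1\}$, the $\Li_r(\zeta^a)$ form a basis of $C_r$.

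\noindent(4) For $r\ge2$ the kernel of $\delta$ on $\LL_r$ is $C_r$.
\end{thm}
\begin{proof}
For (1)--(3) see \cite[\S6]{DG} and \cite{G1}. For $r=1$ they are the classical facts on cyclotomic units of prime power level \cite[Chapter 8]{Wa}. The kernel in (4) contains $C_r$. It is isomorphic to $K_{2r-1}(\Q(\zeta))\otimes\Q$, which has dimension $\varphi/2$ by Borel's theorem \cite[\S\S1--2]{DG}.
\end{proof}

We restate these facts in terms of functions. Let $u_{r,a}:\Z_p\to\Q_p$ be equal to $x^{r-1}/(r-1)!$ on $a+N\Z_p$ and to zero elsewhere. These functions are linearly independent. Let $U_r$ be the $\Q$-span of the $u_{r,a}$, put $U=\bigoplus U_r$, and define
$$e:U\longrightarrow C,\qquad e(u_{r,a})=\Li_r(\zeta^a).$$
Let $U^0$ be the subspace of functions vanishing at $0$. For $g\in U^0$ put
$$(\Pi g)(x)=\sum_{i\ge0}g(p^ix)\ \text{ if }x\in\Z_p^*,\qquad(\Pi g)(x)=0\ \text{ if }x\in p\Z_p.$$
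The series converges $p$-adically.

\begin{prop}\label{e}
(1) For $g\in U$ we have $e(g(-x))=e(g)$.

\noindent(2) If $g\in U^0$ is supported on $p\Z_p$, then $e(g(px))=e(g)$.

\noindent(3) If $g\in U^0$, then $\Pi g\in U$ and $e(\Pi g)=e(g)$.

\noindent(4) The map $e$ is injective on even functions supported on $\Z_p^*$.
\end{prop}
\begin{proof}
Claims (1), (2) and (4) restate parts (1), (2) and (3) of Theorem \ref{depthone}.

For (3) we may assume $g\in U_r$. Put $g_i(x)=g(p^ix)$, and let $g_i^*$ be the product of $g_i$ and the characteristic function of $\Z_p^*$. By (2),
$$e(g_i)=e(g_i^*)+e(g_{i+1}).$$
If $r=1$, then $g_n=0$ and the claim follows. If $r\ge2$, then $g_{i+1}=p^{r-1}g_i$ for $i\ge n$. Hence $e(g_n)=e(g_n^*)/(1-p^{r-1})$. Since also $\sum_{i\ge n}g_i^*=g_n^*/(1-p^{r-1})$, the claim follows again.
\end{proof}

\section{The cobracket of a double polylogarithm}

The motivic double polylogarithms are
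$$\Li_{r,s}(\zeta^a,\zeta^b)=I(0;\zeta^{-a-b},0^{r-1},\zeta^{-b},0^{s-1};1).$$
For $k\ge2$, let $D_k\subset\LL_k$ be spanned by $C_k$ and by these elements with $r+s=k$.

Put $V_k=\bigoplus_{r+s=k}U_r\otimes U_s$. This is the space of functions on $\Z_p^2$ which, on each class modulo $N$, are given by a homogeneous polynomial of degree $k-2$ with rational coefficients. It is stable under $GL_2(\Z)$. Define linear maps $L:V_k\to D_k$ and $[\,\cdot\,]:V_k\to\bigwedge^2C$ by
$$L(u_{r,a}\otimes u_{s,b})=\Li_{r,s}(\zeta^a,\zeta^b),\qquad[g\otimes g']=e(g)\wedge e(g').$$
By Proposition \ref{e}(1),
\begin{equation}\label{sym}
[f(-x,y)]=[f(x,-y)]=[f],\qquad[f(y,x)]=-[f].
\end{equation}

Let $G\subset GL_2(\Z)$ be the dihedral group of order $12$ generated by $-1$, $\sigma(x,y)=(y,x)$ and $\rho(x,y)=(y,-x-y)$. We call a function $\lambda$ \emph{dihedral} if $\lambda\circ\gamma=\det(\gamma)\lambda$ for all $\gamma\in G$. Equivalently,
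\begin{equation}\label{dih}
\lambda(-x,-y)=\lambda(x,y),\qquad\lambda(y,x)=\lambda(-x-y,y)=-\lambda(x,y).
\end{equation}
Taking $y=0$ shows that, in characteristic different from $2$, a dihedral function vanishes on both coordinate axes. The projection of $V_k$ onto its dihedral functions is
$$\Alt f=\frac1{12}\sum_{\gamma\in G}\det(\gamma)\,f\circ\gamma.$$

The next proposition is Goncharov's formula \cite{G1} in the present notation. We include the computation.

\begin{prop}\label{cobr}
For $f\in V_k$ we have $\delta L(f)=-[f+f\circ\rho+f\circ\rho^2]=-3[\Alt f]$.
\end{prop}
\begin{proof}
Put $E(a|T)=\sum_r\Li_r(\zeta^a)T^{r-1}$. If $\xi,\eta\in\mu_N$ and $\eta/\xi=\zeta^a$, then
\begin{align*}
\sum_{i,j\ge0}I(0;0^i,\xi,0^j;\eta)S^iT^j&=-E(a|T-S),\\
\sum_{i,j\ge0}I(\eta;0^i,\xi,0^j;0)S^iT^j&=E(a|T-S).
\end{align*}
Indeed, shuffling with $I(0;0;\eta)=0$ shows that $\partial_S+\partial_T$ kills the first series, and its value at $S=0$ is $-E(a|T)$. The second identity follows by Proposition \ref{iter}(2).

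Apply Proposition \ref{iter}(4) to $I(0;\alpha,0^{r-1},\beta,0^{s-1};1)$, where $\alpha=\zeta^{-a-b}$ and $\beta=\zeta^{-b}$. A term vanishes unless each of its two words contains one nonzero letter. We split the second factors by Proposition \ref{iter}(3) and discard the integrals from $0$ to $0$. What remains is
\begin{align*}
&I(0;\beta,0^{s-1};1)\wedge I(0;\alpha,0^{r-1};\beta)\\
&\quad+\sum_{t=0}^{s-1}I(0;\alpha,0^{s-1-t};1)\wedge I(\alpha;0^{r-1},\beta,0^t;0)\\
&\quad+\sum_{t=0}^{r-1}I(0;\alpha,0^{r-1-t};1)\wedge I(0;0^t,\beta,0^{s-1};1).
\end{align*}
Multiplying by $X^{r-1}Y^{s-1}$ and summing over $r,s$ gives
$$E(b|Y)\wedge E(a|X)-E(a+b|Y)\wedge E(-a|Y-X)+E(a+b|X)\wedge E(b|Y-X).$$

The generating series of the $u_{r,a}\otimes u_{s,b}$ is the function $f$ equal to $\exp(xX+yY)$ on the class of $(a,b)$ and to zero elsewhere. Coefficient by coefficient, we have therefore shown that
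$$\delta L(f)=-[f]-[f(-y,x+y)]+[f(x-y,y)].$$
By \eqref{sym}, $[f(-y,x+y)]=[f\circ\rho]$ and $[f(x-y,y)]=-[f\circ\rho^2]$. This proves the first equality. The second follows from \eqref{sym}, because $G$ is the union of the three cosets $\rho^i\langle\sigma,-1\rangle$.
\end{proof}

Let $R_k\subset V_k$ be spanned by the following elements:

\smallskip\noindent
1. The \emph{dihedral relations} $f-\det(\gamma)f\circ\gamma$, for $f\in V_k$ and $\gamma\in G$.

\noindent
2. The \emph{distribution relations} $\lambda(x,y)-\lambda(px,py)$, for dihedral $\lambda\in V_k$ supported on $p\Z_p^2$.
\smallskip

Let $P=\Z_p^2\setminus p\Z_p^2$ be the set of primitive vectors. Let $W_k\subset V_k$ be the space of dihedral functions supported on $P$.

\begin{prop}\label{span}
We have $L(R_k)\subset C_k$ and $V_k=W_k+R_k$.
\end{prop}
\begin{proof}
The operator $\Alt$ kills the dihedral relations. A dihedral $\lambda$ vanishes on the axes, so it lies in $U^0\otimes U^0$. If it is supported on $p\Z_p^2$, then Proposition \ref{e}(2), applied in each variable, gives $[\lambda(px,py)]=[\lambda]$. Thus $\delta L(R_k)=0$ by Proposition \ref{cobr}, and $L(R_k)\subset C_k$ by Theorem \ref{depthone}(4).

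Every element of $V_k$ is congruent modulo $R_k$ to a dihedral function $\lambda$. Put $\lambda_i(x,y)=\lambda(p^ix,p^iy)$. Splitting $\lambda_i$ into its parts supported on $P$ and on $p\Z_p^2$, we see that $\lambda_i-\lambda_{i+1}\in W_k+R_k$. So it suffices to prove that $\lambda_n\in W_k+R_k$. This function is a homogeneous polynomial of degree $k-2$ on all of $\Z_p^2$. If $k=2$, it is constant and dihedral, hence zero. If $k>2$, we use $\lambda_n-\lambda_{n+1}=(1-p^{k-2})\lambda_n$.
\end{proof}

\begin{prop}\label{dimW}
Put $\varepsilon_k=1$ for even $k$ and $\varepsilon_k=0$ for odd $k$. Then
$$\dim W_k=\frac{(k-1)(p^2-1)p^{2n-2}}{12}-\varepsilon_k\frac{\varphi}{2}.$$
\end{prop}
\begin{proof}
The functions in $V_k$ supported on $P$ form the tensor product of two representations of $G$. One is the permutation representation on the $(p^2-1)p^{2n-2}$ primitive vectors modulo $N$. The other is the space of binary forms of degree $k-2$.

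A rotation $\gamma\ne1$ has $\det(\gamma-1)\in\{1,3,4\}$, so it fixes no primitive vector. Each of the six reflections is conjugate over $\Z_p$ to $\mathrm{diag}(1,-1)$. It therefore fixes $\varphi$ primitive vectors modulo $N$ and has trace $\varepsilon_k$ on binary forms. The formula now follows by taking the trace of $\Alt$.
\end{proof}

\section{Polynomial functions modulo $p$}

By Mahler's theorem \cite{Ma}, the reductions of the binomial coefficients $\binom zi$, $i\ge0$, form a basis of the locally constant functions $\Z_p\to\F_p$. Let $\PP_m$ be the span of those with $i\le m$, so that $\PP_m=0$ for $m<0$. The \emph{degree} of a nonzero function is the least $m$ such that it lies in $\PP_m$.

A polynomial in $\Q_p[z]$ of degree at most $m$ which maps $\Z_p$ into $\Z_p$ is a $\Z_p$-linear combination of the $\binom zi$ with $i\le m$. Its reduction therefore lies in $\PP_m$.

\begin{prop}\label{deg}
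Let $F\in\PP_m$ and $a,b\in\Z_p$.

\noindent(1) If $F$ has degree $m\ge1$, then $F(z+1)-F(z)$ is nonzero of degree $m-1$.

\noindent(2) $F(a+bz)\in\PP_m$.

\noindent(3) $F(a+pbz)\in\PP_{\lfloor m/p\rfloor}$.

\noindent(4) $F\bigl(z/(1+pbz)\bigr)-F(z)\in\PP_{m-2}$.
\end{prop}
\begin{proof}
Claim (1) is Pascal's rule, and (2) follows from the preceding observation. For the other two claims we may take $F(z)=\binom zm$, the coefficient of $T^m$ in $(1+T)^z\in\F_p[[T]]$. Then (3) follows from
$$(1+T)^{a+pbz}=(1+T)^a(1+T^p)^{bz}.$$

For (4) we use the identity
$$(1+T)^{z/(1+pbz)}=(1+T)^z\prod_{l\ge1}\bigl(1+T^{p^l}\bigr)^{(-b)^lz^{l+1}}.$$
The coefficient of $T^m$ on the right is the sum of the reductions of
$$\binom z{i_0}\prod_{l\ge1}\binom{(-b)^lz^{l+1}}{i_l},\qquad i_0+\sum_{l\ge1}i_lp^l=m.$$
Such a product is a $\Z_p$-valued polynomial of degree at most
$$i_0+\sum_{l\ge1}i_l(l+1)=m-\sum_{l\ge1}i_l(p^l-l-1).$$
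Since $p\ge5$, we have $p^l-l-1\ge3$ for all $l\ge1$. Hence every term other than $\binom zm$ lies in $\PP_{m-2}$.
\end{proof}

\section{Dihedral functions on the $p$-adic plane}

The following statement involves neither the weight nor the exponent $n$.

\begin{thm}\label{key}
Let $\lambda:P\to\F_p$ be locally constant and dihedral, and put $\mu(x,y)=\lambda(x,y)+\lambda(-x,y)$. Suppose that
\begin{equation}\label{E}
\mu(x,y)+\sum_{i\ge1}\mu(p^ix,y)+\sum_{i\ge1}\mu(x,p^iy)=0\quad\text{for all }x,y\in\Z_p^*.
\end{equation}
Then $\lambda=0$.
\end{thm}

The sums are finite, since $\lambda$ vanishes in a neighbourhood of the axes. By \eqref{dih}, the function $\mu$ is antisymmetric and is even in each variable.

\begin{proof}
Suppose that $\lambda\ne0$.

\emph{Reduction to one variable.} Choose $\nu\geq1$ such that $\lambda$ is constant on classes modulo $p^\nu$. The dihedral solutions of \eqref{E} with this property form a nonzero finite-dimensional $\F_p$-vector space. The group $(\Z/p^\nu\Z)^*$ acts on it by scaling both variables. Its Sylow $p$-subgroup has a nonzero space of fixed vectors, and on that space the quotient $\F_p^*$ acts diagonalizably. Replacing $\lambda$ by an eigenvector, we may assume that for some integer $j$
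$$\lambda(tx,ty)=\bar t^{\,j}\lambda(x,y)\qquad(t\in\Z_p^*),$$
where $\bar t$ is the residue of $t$ modulo $p$.

Put $\phi(s)=\lambda(s,1)$ for $s\in\Z_p$. Every primitive vector has a unit coordinate, so $\phi\ne0$. From \eqref{dih} we get $\phi(0)=0$ and
\begin{align}
\phi(-1-s)&=-\phi(s)\qquad(s\in\Z_p),\label{r1}\\
\bar s^{\,j}\phi(1/s)&=-\phi(s)\qquad(s\in\Z_p^*).\label{r2}
\end{align}
Define functions on $\Z_p$ by
$$h(z)=\mu(pz,1)=\phi(pz)+\phi(-pz),\qquad g(z)=\sum_{i\ge0}h(p^iz).$$
Only finitely many of the functions $h(p^iz)$ are nonzero. For $s\in\Z_p^*$ we have $\mu(s,1)=\phi(s)-\phi(s-1)$ by \eqref{r1}. We also have $\mu(s,p^i)=-\bar s^{\,j}\mu(p^i/s,1)$. So \eqref{E} at $(s,1)$ reads
\begin{equation}\label{r3}
\phi(s)-\phi(s-1)=\bar s^{\,j}g(1/s)-g(s)\qquad(s\in\Z_p^*).
\end{equation}

\emph{The degree of the right-hand side.} For $0\le c\le p-1$ put $\psi_c(z)=\phi(c+pz)$. Let $m\ge0$ be the largest degree of a nonzero $\psi_c$. We claim that
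\begin{equation}\label{chain}
\psi_c-\psi_{c-1}\in\PP_{m-2}\qquad(1\le c\le p-1).
\end{equation}
By Proposition \ref{deg}(2), both $h(z)=\psi_0(z)+\psi_0(-z)$ and $g$ lie in $\PP_m$.

If $m\le1$, then $h$ is an even affine function with $h(0)=0$. Thus $h=g=0$, and \eqref{r3} gives $\psi_c=\psi_{c-1}$.

If $m\ge2$, then $\lfloor m/p\rfloor\le m-2$. By Proposition \ref{deg}(3), the functions $g(c+pz)$ and $F(z)=g(c^{-1}-pc^{-2}z)$ lie in $\PP_{m-2}$. By Proposition \ref{deg}(4), so does
$$g\Bigl(\frac1{c+pz}\Bigr)=F\Bigl(\frac z{1+pc^{-1}z}\Bigr).$$
The factor $\bar s^{\,j}$ is constant on $c+p\Z_p$. Hence \eqref{r3} with $s=c+pz$ proves \eqref{chain}.

\emph{Two reflections.} Write $\equiv$ for congruence modulo $\PP_{m-2}$. Affine substitutions preserve this relation. By \eqref{chain}, every $\psi_c$ is congruent to $\psi=\psi_0$. In particular $\psi$ is nonzero of degree exactly $m$.

Take $s=pz$ in \eqref{r1}. Since $-1-pz=(p-1)+p(-1-z)$, we obtain $\psi_{p-1}(-1-z)=-\psi_0(z)$. Therefore
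\begin{equation}\label{s1}
\psi(-1-z)\equiv-\psi(z).
\end{equation}
Take $s=1+pz$ in \eqref{r2}. We obtain $\psi_1\bigl(-z/(1+pz)\bigr)=-\psi_1(z)$. Proposition \ref{deg}(4), applied to $\psi_1(-z)$, then gives
\begin{equation}\label{s2}
\psi(-z)\equiv-\psi(z).
\end{equation}
If $m=0$, then \eqref{s2} says that the nonzero constant $\psi$ equals its negative, which is impossible. If $m\ge1$, then \eqref{s2} and \eqref{s1} give
$$\psi(z+1)\equiv-\psi(-1-z)\equiv\psi(z).$$
This contradicts Proposition \ref{deg}(1).
\end{proof}

\section{The space of double polylogarithms}

\begin{mainthm}\label{main}
Let $N=p^n$ with $p\ge5$, and let $k\ge2$. The surjection $V_k\to D_k/C_k$ induced by $L$ has kernel $R_k$. It restricts to an isomorphism $W_k\cong D_k/C_k$. In particular
$$\dim D_k/C_k=\frac{(k-1)(p^2-1)p^{2n-2}}{12}-\varepsilon_k\frac{\varphi}{2}.$$
\end{mainthm}
\begin{proof}
By Propositions \ref{span} and \ref{dimW}, it suffices to show that $W_k\to D_k/C_k$ is injective. Let $\lambda\in W_k$ satisfy $L(\lambda)\in C_k$. Then $\delta L(\lambda)=0$, so $[\lambda]=0$ by Proposition \ref{cobr}. The tensor $(e\otimes e)\lambda$ is antisymmetric, so it is zero as well.

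Put $\mu(x,y)=\lambda(x,y)+\lambda(-x,y)$. This function lies in $U^0\otimes U^0$ and is even in each variable. By parts (1) and (3) of Proposition \ref{e},
$$(e\otimes e)(\Pi\otimes\Pi)\mu=(e\otimes e)\mu=2(e\otimes e)\lambda=0.$$
By part (4), $(\Pi\otimes\Pi)\mu=0$. In other words,
$$\sum_{i,l\ge0}\mu(p^ix,p^ly)=0\qquad(x,y\in\Z_p^*).$$
As $\mu$ is supported on $P$, only the terms with $i=0$ or $l=0$ contribute. So \eqref{E} holds in $\Q_p$.

Suppose that $\lambda\ne0$. It is continuous on the compact set $P$. After multiplying by a power of $p$, we may assume that it takes values in $\Z_p$, not all of them in $p\Z_p$. Its reduction modulo $p$ is then nonzero, locally constant and dihedral. The terms of the series in \eqref{E} lie in $\Z_p$ and tend to zero, so the reduction satisfies \eqref{E} too. This contradicts Theorem \ref{key}.
\end{proof}

Let $\kappa_k(N)$ be the codimension of $\delta(D_k)$ in the weight $k$ part of $\bigwedge^2C$. Let $Z_2\subset\A_2$ be the span of all the $I(0;a_1,a_2;1)$ with $a_i\in\{0\}\cup\mu_N$.

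\begin{thm}\label{wt2}
For $N=p^n$ with $p\ge5$ and for every $k\ge2$,
$$\kappa_k(N)=\frac{\varphi}{24}\Bigl((k-1)(p-5)p^{n-1}+6\varepsilon_k\Bigr).$$
In weight two,
$$\kappa(N)=\kappa_2(N)=\frac{p^{n-1}(p-1)\bigl((p-5)p^{n-1}+6\bigr)}{24},\qquad\dim Z_2=\frac{\varphi^2}4+\frac\varphi2-\kappa(N).$$
In particular $\kappa(p^2)=p(p-1)(p-2)(p-3)/24$.
\end{thm}
\begin{proof}
Each $C_r$ has dimension $\varphi/2$. So the weight $k$ part of $\bigwedge^2C$ has dimension $(k-1)\varphi^2/8-\varepsilon_k\varphi/4$. By Theorem \ref{depthone}(4), $\delta(D_k)\cong D_k/C_k$. Subtracting the dimension found in Main Theorem \ref{main} gives $\kappa_k(N)$.

By Proposition \ref{cobr}, $\delta\Li_{1,1}(\zeta^a,\zeta^b)$ is zero if one of $a,b,a+b$ is zero. Otherwise it is the element \eqref{three}, up to sign. Hence $\kappa_2(N)=\kappa(N)$. For $n=2$ we use $(p-5)p+6=(p-2)(p-3)$.

Finally, $Z_2$ maps onto $D_2$ with kernel $Z_2\cap\A_1^2$. This kernel contains $\mathrm{Sym}^2C_1$ by the shuffle formula. The reduced coproduct identifies $\A_1^2$ with the symmetric tensors in $\A_1\otimes\A_1$, and by \cite{G2} it maps $Z_2$ into $C_1\otimes C_1$. So the kernel equals $\mathrm{Sym}^2C_1$, and
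$$\dim Z_2=\dim\mathrm{Sym}^2C_1+\dim C_2+\dim\textstyle\bigwedge^2C_1-\kappa(N).$$
This is the stated value.
\end{proof}

\begin{rem}\label{complex}
The algebra $\A$ records periods modulo $2\pi i$. In weight two, the multiples of $2\pi i$ among the effective motivic periods over $\Z[\zeta,1/p]$ contribute a further $\varphi/2+1$ dimensions (cf.\ \cite[\S5]{DG}). The complex multiple zeta values of weight two and level $N$ therefore span a $\Q$-vector space of dimension at most
$$d(N)=\Bigl(\frac\varphi2+1\Bigr)^2-\kappa(N).$$
The period conjecture predicts equality.
\end{rem}

\section{Explicit calculation}

The table lists the values given by Main Theorem \ref{main} and Theorem \ref{wt2} in weights two and three.

\begin{tab}\ 
\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$N$&$\dim D_2/C_2$&$\kappa(N)$&$d(N)$&$\dim D_3/C_3$&$\kappa_3(N)$\\
\midrule
5&0&1&8&4&0\\
7&1&2&14&8&1\\
11&5&5&31&20&5\\
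25&40&5&116&100&0\\
49&175&35&449&392&49\\
121&1155&330&2806&2420&605\\
125&1200&25&2576&2500&0\\
169&2288&715&5526&4732&1352\\
343&9457&1274&20630&19208&2401\\
625&31000&125&62876&62500&0\\
\bottomrule
\end{tabular}
\end{center}
\end{tab}

The first two values of $\kappa$ can be checked by hand. Modulo $5$, any three nonzero residues with sum zero include two equal ones. So every element \eqref{three} vanishes, and $\kappa(5)=\binom22=1$. Modulo $7$, the only triple of distinct nonzero residues with sum zero, up to order and sign, is $(1,2,4)$. It gives the nonzero element $c_1\wedge c_2+c_2\wedge c_3+c_3\wedge c_1$, so $\kappa(7)=\binom32-1=2$.

For $n=1$ we recover Goncharov's value $(p^2-1)/24$. The values $d(25)=116$ and $d(49)=449$ agree with the bounds computed in \cite{Zh}. For $p=5$ the term growing with the weight disappears, so that $\kappa_k(5^n)=5^{n-1}$ for every even $k$ and $\kappa_k(5^n)=0$ for every odd $k$.

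In weight two, Main Theorem \ref{main} says that the elements \eqref{three} attached to primitive triples with distinct entries, taken up to order and sign, are linearly independent. This does not extend to all levels prime to $6$. For $N=35$ there are $(1152-6\cdot24)/12=84$ such triples, whereas $C_1$ has dimension $13$ and $\bigwedge^2C_1$ has dimension $78$.

\end{document}
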